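# On the Finiteness and Growth of Weighted Automata with Deterministic Components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an $n$-state weighted automaton over $\mathbb Q$ whose strongly connected components are deterministic, with weights $\pm1$. Transitions between components are unrestricted, so runs may cancel. We show that finiteness of its image can be decided, and its exact degree of growth computed, in quasi-polynomial time. To our knowledge, the best previous bound for finiteness was PSPACE. The result applies to all $\mathbb Z$-polyregular functions, presented as linear combinations of products of deterministic automata. In contrast, for the same automata it is PSPACE-hard to decide whether the values are unbounded on the powers of some word.

## 1 Introduction

**The Finiteness Problem.** McNaughton and Zalcstein [12] proved that a finitely generated matrix semigroup is finite as soon as each element has finitely many powers. Mandel and Simon [11] and Jacob [7] showed that finiteness is decidable over $\mathbb Q$. By minimisation, this also decides whether a weighted automaton takes finitely many values. Bumpus, Haase, Kiefer, Stoienescu and Tanner [4] obtained the first elementary bound, $\mathrm{coNEXP}^{\mathrm{NP}}$, and asked for the exact complexity. In 2026, Ait El Manssour, Guttenberg, Lhote, Shirmohammadi and Worrell [1] lowered the bound to PSPACE. They also proved that membership in a finite matrix monoid is PSPACE-complete.

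**Tractable Cases.** Polynomial-time algorithms are classical for matrix groups [2] and for nonnegative integer matrices [17]. The first uses an invariant quadratic form. The second searches for a pattern in the transition graph. Neither method applies when matrices are singular and runs can cancel.

**Polynomial Growth.** Schützenberger [13] showed that the integer-valued rational series of polynomial growth are the $\mathbb Z$-linear combinations of Cauchy products of regular languages; see also [3]. Colcombet, Douéneau-Tabot and Lopez [5] study these series as *$\mathbb Z$-polyregular functions* and show that their degree of growth is computable. Cancellation is again the difficulty: a combination of long products can be bounded.

**Our Contribution.** Let $\mathcal A=(n,\Sigma,M,\alpha,\eta)$ be a weighted automaton over $\mathbb Q$, with series $|\mathcal A|(w)=\alpha M(w)\eta^T$ and encoding size $\|\mathcal A\|$. For $a\in\Sigma$, obtain $D(a)$ from $M(a)$ by deleting all transitions between different strongly connected components. We say that $\mathcal A$ has *deterministic components* if every row of every $D(a)$ has at most one nonzero entry, and this entry is $\pm1$.

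**Theorem 1.** *Let $\mathcal A$ have deterministic components and a nonzero series. In time $n^{O(\log n)}\|\mathcal A\|^{O(1)}$ one can compute $d\in\mathbb N$ such that*
$$\max_{|w|\le \ell}\big||\mathcal A|(w)\big|\in\Theta(\ell^d).$$
*The image of $|\mathcal A|$ is finite if and only if $d=0$.*

Without the initial and final vectors, the method is faster.

**Theorem 2.** *If $\mathcal A$ has deterministic components, finiteness of $M(\Sigma^*)$ is decidable in polynomial time.*

These results fall short of answering the question of [4]: the complexity for arbitrary rational matrices remains open. By Schützenberger's theorem, however, every integer-valued rational series of polynomial growth has an automaton of our form. For such series the restriction affects only succinctness.

The proof shows that unboundedness is always witnessed at an idempotent that is singled out by a polynomial of degree $O(\log n)$. Representatives of all such idempotents can be found by linear algebra.

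Three ingredients are borrowed. The description of a simple module by its elements of minimal rank is classical [15], and underlies the recent size bounds for irreducible semigroups [8, 16]. The Rademacher argument in Lemma 3 is standard, and is related to the bound on VC dimension by one-way communication complexity [10]. Lemma 4 is also known [6, 14].

After the preliminaries (Section 2), we prove both theorems in Section 3. Section 4 contains applications and the hardness result.

## 2 Preliminaries

Vectors are row vectors, and $\mathbf e_1,\dots,\mathbf e_n$ are the unit vectors. Fix an automaton $\mathcal A$ with deterministic components. After reordering the states, $M$ is block triangular with block diagonal part $D$. Thus $D$ is a morphism, and $S:=D(\Sigma^*)$ is a finite monoid. Every row of every $s\in S$ is zero or a signed unit vector, and $s^{2\cdot n!}$ is idempotent.

The image of an idempotent $e\in S$ has the basis $\{\mathbf e_p:e_{pp}=1\}$. The elements of $eSe$ of rank $\operatorname{rk}e$ form a group $G_e$. We say that $e$ has *degree at most $k$* if some real polynomial of degree at most $k$ in the matrix entries is nonzero at $e$ and vanishes on $eSe\setminus G_e$.

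**Modules.** We regard a morphism $R:\Sigma^*\to\mathbb Q^{r\times r}$ as a module, and write $vw$ for $vR(w)$. Call $R$ *subordinate* if all its composition factors are composition factors of $D$.

The morphism $M$ is subordinate. So is the morphism $R$ of the minimal automaton for $|\mathcal A|$, since it is a subquotient of $M$. It has the form $R(w)=FM(w)F'$, with $F,F'$ computable in polynomial time [3].

Let $R$ be subordinate, and let $B$ be the algebra spanned by $R(\Sigma^*)$. Its radical $\operatorname{rad}B$ consists of the elements that annihilate every composition factor. It is nilpotent, and it equals the kernel of the trace form. We write $\equiv$ for congruence modulo $\operatorname{rad}B$. If $D(u)=D(v)$, then $R(u)\equiv R(v)$. Every finite-dimensional $B$-module is again subordinate.

**Slopes.** A word $u$ is a *loop* if $D(u)$ is idempotent. Then $R(u)$ has no eigenvalues other than $0$ and $1$. Let $E(u)$ be its spectral projection for the eigenvalue $1$. The *slope* of $u$ is
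$$\sigma(u):=E(u)(R(u)-I).$$
Both $E(u)$ and $\sigma(u)$ are polynomials in $R(u)$ without constant term, and the polynomial for $\sigma(u)$ vanishes at $1$. Their definitions are compatible with passing to any $B$-module. We have $E(u)\equiv R(u)$ and $\sigma(u)\equiv0$, and
$$R(u)^j=E(u)(I+\sigma(u))^j\qquad(j\ge r).\tag{1}$$
So $R(u)$ has finitely many powers if and only if $\sigma(u)=0$. Every word has a power that is a loop. By the theorem of McNaughton and Zalcstein, $R(\Sigma^*)$ is therefore finite if and only if all slopes vanish.

An idempotent $e\in S$ is *bad for $R$* if $e=D(u)$ for a loop $u$ with $\sigma(u)\ne0$.

**Spanning Words.** For a morphism into $h\times h$ matrices, a breadth-first search finds at most $h^2$ words, each of length less than $h^2$, whose images span the images of all words. This takes polynomial time. We call them *spanning words*.

## 3 Proof of Theorems 1 and 2

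### 3.1 Pinning a Vector

A subquotient $V$ of $D$ is *$k$-pinnable* if it is spanned by a set $\mathcal O$, with $\mathcal OS\subseteq\mathcal O$, that has the following property. For every nonzero $a\in\mathcal O$ and every idempotent $e\in S$ with $ae=a$, there is a polynomial $p$ of degree at most $k$ such that

- $p(e)\neq0$, and
- $as=a$ for all $s\in S$ with $p(s)\ne0$.

Each diagonal block of $D$ is $2$-pinnable. Take for $\mathcal O$ the signed unit vectors and zero, and for $a=\pm\mathbf e_q$ use $p(s)=s_{qq}(1+s_{qq})$.

Minimisation, however, produces arbitrary subquotients, whose vectors may involve many states at once. In this subsection we show that logarithmic degree suffices for simple ones.

Let $V$ be a composition factor of $D$. Choose $s\in S$ of minimal rank with $Vs\neq0$. By simplicity, $Vsxs\ne0$ for some $x\in S$. Then $\operatorname{rk}sxs=\operatorname{rk}s$, so $xs$ restricts to a bijection of $\operatorname{im}s$. Its idempotent power $f$ thus satisfies $sf=s$ and $\operatorname{rk}f=\operatorname{rk}s$. Hence $Vf\ne0$, and $fSf\setminus G_f$ annihilates $V$.

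For $s,t\in S$ define $\chi(s,t):=1$ if $fstf\in G_f$, and $\chi(s,t):=0$ otherwise.

**Lemma 3.** *There are $\mu,\varphi\in\mathbb R^{n^2}$ with $\|\mu\|_1=\|\varphi\|_\infty=1$ and*
$$\chi(s,t)=\mu\,(fstf)^{\otimes2}\varphi^T\qquad(s,t\in S).\tag{2}$$
*Moreover, the family $\mathcal F:=\{\chi(s,\cdot):s\in S\}\subseteq\{0,1\}^S$ has VC dimension at most $8\ln(2n^2)$.*

*Proof.* Let $\delta:fSf\to\{0,1\}$ be the indicator function of $G_f$. A $G_f$-invariant inner product on $Vf$ is a nonzero linear form $\psi$ on $Vf\otimes Vf$ with
$$\psi(z\,m^{\otimes2})=\delta(m)\psi(z)\qquad(m\in fSf).$$
The $fSf$-module $Vf\otimes Vf$ is a subquotient of $\mathbb Q^n\otimes\mathbb Q^n$. So $\psi$ lifts to a nonzero linear form, satisfying the same identity, on an invariant subspace $X\subseteq\mathbb R^{n^2}$.

Equip $X$ with the $\ell_1$-norm and scale $\psi$ to have norm $1$. Choose $\mu\in X$ with $\|\mu\|_1=\psi(\mu)=1$. By the Hahn–Banach theorem, $\psi$ extends to a form $z\mapsto z\varphi^T$ with $\|\varphi\|_\infty=1$. This gives (2).

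Put $\mu_s:=\mu(fs)^{\otimes2}$ and $\varphi_t:=(tf)^{\otimes2}\varphi^T$, so that $\chi(s,t)=\mu_s\varphi_t$. The rows of these tensor squares are zero or signed unit vectors. Hence $\|\mu_s\|_1\le1$ and $\|\varphi_t\|_\infty\le1$.

Suppose that $t_1,\dots,t_k$ are shattered. For each $\epsilon\in\{\pm1\}^k$ there is $s$ such that $\chi(s,t_i)=1$ exactly when $\epsilon_i=1$. Therefore
$$\Big\|\sum_i\epsilon_i\varphi_{t_i}\Big\|_\infty\ \ge\ \sum_i\epsilon_i\chi(s,t_i)\ =\ |\{i:\epsilon_i=1\}|.$$
Let $\epsilon$ be uniformly random. The right side has mean $k/2$. The left side is the maximum of $2n^2$ sums $\sum_i\epsilon_ic_i$ with $|c_i|\le1$, each satisfying $\mathbb E\exp(\lambda\sum_i\epsilon_ic_i)\le\exp(k\lambda^2/2)$. By Jensen's inequality, its mean is at most $\ln(2n^2)/\lambda+k\lambda/2$ for every $\lambda>0$. Taking $\lambda=1/2$ gives $k\le8\ln(2n^2)$. ∎

**Lemma 4.** *If $\mathcal F\subseteq\{0,1\}^S$ has VC dimension at most $k$, then every real function on $\mathcal F$ is a polynomial of degree at most $k$ in the coordinates.*

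*Proof.* Every such function is a multilinear polynomial. A set $I$ of more than $k$ coordinates misses some pattern $b\in\{0,1\}^I$. Then $\prod_{i\in I}(x_i-1+b_i)$ vanishes on $\mathcal F$. This expresses $\prod_{i\in I}x_i$ by monomials of smaller degree. ∎

**Proposition 5.** *Every composition factor $V$ of $D$ is $(2+16\ln(2n^2))$-pinnable.*

*Proof.* The $G_f$-module $Vf$ is a subquotient of $\mathbb Q^nf$. By Maschke's theorem there is a $G_f$-equivariant surjection $\pi:\mathbb Q^nf\to Vf$. Choose $i$ with $f_{ii}=1$ and $a_0:=\pi(\mathbf e_i)\ne0$. The set $\mathcal O:=a_0S$ spans $V$, and
$$a_0\,stf=\chi(s,t)\,\pi(\mathbf e_i\,stf)\qquad(s,t\in S).\tag{3}$$
Since $V$ is simple and $Vf\ne0$, any $a\in V$ is determined by the vectors $atf$ for $t\in S$. By (3), the vector $a_0s$ is therefore determined by $\mathbf e_is$ and $\chi(s,\cdot)$.

Let $a=a_0x\neq0$, and let $e$ be an idempotent with $ae=a$. Replacing $x$ by $xe$, we may assume that $xe=x$. By (3) we have $\mathbf e_ix\neq0$, so $\mathbf e_ix=\pm\mathbf e_q$ for some $q$.

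By Lemmas 3 and 4, the indicator function of the point $\chi(x,\cdot)\in\mathcal F$ is a polynomial $h$ of degree at most $8\ln(2n^2)$. By (2), each $\chi(xs,t)$ is quadratic in $s$. So
$$p(s):=s_{qq}(1+s_{qq})\,h\big(\chi(xs,\cdot)\big)$$
has the required degree, and $p(e)=2$. If $s\in S$ and $p(s)\ne0$, then $\mathbf e_ixs=\mathbf e_ix$ and $\chi(xs,\cdot)=\chi(x,\cdot)$. Hence $as=a$. ∎

### 3.2 Bad Idempotents of Low Degree

Once a suitable vector is pinned, one further linear condition suffices to single out a bad idempotent.

**Proposition 6.** *Suppose that $R$ has a chain of submodules $0=R_0\subseteq\dots\subseteq R_l=\mathbb Q^r$ whose factors are $k$-pinnable subquotients of $D$. If $e$ has minimal rank among the idempotents that are bad for $R$, then $e$ has degree at most $k+1$.*

*Proof.* Let $D(u)=e$ and $\sigma(u)\ne0$. Let $i$ be least with $R_i\sigma(u)\neq0$, and put $W:=R_{i-1}$ and $V:=R_i/W$. We have $W\sigma(u)=0$ and $\sigma(u)=E(u)\sigma(u)$, and $E(u)$ acts on $V$ as $e$.

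The space $Ve$ is spanned by $\mathcal Oe\subseteq\mathcal O$. So there is $a\in\mathcal O$ with $ae=a$ that has a lift $\hat a\in R_i$ with
$$z:=\hat a\,\sigma(u)\ne0.$$
Note that $z\in W$ and $zu=z$. Let $p$ be a polynomial for $a$ and $e$ as in the definition of pinnability.

The words $w$ with $D(w)\in eSe$ and $aw=a$ form a semigroup $T$ containing $u$. Let $U$ be a simple quotient of the $T$-module spanned by $zT$, and let $\bar z\neq0$ be the image of $z$.

By the Jordan–Hölder theorem, $U$ is a subquotient of $D$ as a $T$-module. So the action of $w\in T$ on $U$ depends linearly on $D(w)$, and $u$ acts as the identity. Fix a linear form $\xi$ on $U$ with $\xi(\bar z)=1$. There is a linear form $\lambda$ on matrices with $\lambda(D(w))=\xi(\bar zw)$ for all $w\in T$. In particular, $\lambda(e)=1$.

We claim that $p\lambda$ vanishes on $eSe\setminus G_e$, which proves the proposition. Suppose not. Then some $w\in T$ with $\operatorname{rk}D(w)<\operatorname{rk}e$ has $Uw\ne0$. Choose such a $w$ with $\dim Uw$ minimal. As $\bar zT$ spans $U$, we can prefix $w$ by a word from $T$ to ensure $\bar zw\ne0$.

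By simplicity, $Uwxw\ne0$ for some $x\in T$. By minimality, $xw$ acts bijectively on $Uw$, so no power of $wx$ annihilates $\bar z$. Let $v$ be a power of $wx$ that is a loop. Then $\bar zv\ne0$ and $\operatorname{rk}D(v)<\operatorname{rk}e$.

For $j\ge r$ put $w_j:=vu^jv$. We have $D(w_j)=D(v)$, so $\sigma(w_j)=0$ by the choice of $e$. By (1), the word $w_j$ acts on $W$ as a map $L$ that is independent of $j$. Since $\hat av\in\hat a+W$, equation (1) also gives
$$\hat aw_j-\hat a=b+j\,zv$$
with $b\in W$ independent of $j$. From $\sigma(w_j)=0$ we get $(R(w_j)-I)R(w_j)^r=0$. Thus $(b+j\,zv)L^r=0$ for all $j\ge r$, and so $zvL^r=0$. But the image of $zvL^r=zvw_j^r$ in $U$ is $\bar zv\ne0$, a contradiction. ∎

### 3.3 Enumerating Idempotents of Low Degree

From now on, $R$ is either $M$ or the morphism of the minimal automaton. Fix $\kappa\in\mathbb N$. Put $P(s):=(1\oplus s)^{\otimes\kappa}$, and let $A$ be the algebra spanned by $P(S)$. The polynomials of degree at most $\kappa$ in $s$ are the linear forms in $P(s)$. Let $X$ be a set of spanning words for
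$$w\mapsto(1\oplus D(w))^{\otimes(\kappa+4)}\otimes(1\oplus R(w)).$$

For an ideal $J$ of $A$, let $\tau_J(s)$ be the trace of right multiplication by $P(s)$ on $A/J$. For an idempotent $e$, we have $\tau_J(e)\ne0$ if and only if $P(e)\notin J$. If $\tau_J(s)\ne0$, then no power of $P(s)$ lies in $J$.

Start with $J:=0$ and an empty list $\mathcal E$. While $J\ne A$, do the following.

1. Let $u$ be the empty word.
2. While some $x\in X$ has $\operatorname{rk}D(uxu)<\operatorname{rk}D(u)$ and $\tau_J(D(uxu))\ne0$, replace $u$ by $(uxu)^{2\cdot n!}$.
3. Append $e:=D(u)$ to $\mathcal E$, record $E_e:=E(u)$ and $J_e:=J$, and replace $J$ by $J+AP(e)A$.

Step 2 maintains that $u$ is a loop with $P(D(u))\notin J$, and it makes at most $n$ replacements. Step 3 strictly enlarges $J$. So there are at most $\dim A$ rounds.

**Lemma 7.** *The list $\mathcal E$ has the following properties.*

1. *For $e\in\mathcal E$, the function $\tau_{J_e}$ is nonzero at $e$ and vanishes on $eSe\setminus G_e$.*
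2. *For every idempotent $e'$ of degree at most $\kappa$, there are $e\in\mathcal E$ and $x,y\in S$ with $xey=e'$ and $ye'x=e$.*

*Proof.* (1) Let $I:=\{p:e_{pp}=1\}$. For $s\in eSe$, the quartic polynomial
$$\nu(s):=\sum_{p\in I}\Big(1-\sum_js_{pj}^2\Big)+\sum_{p,q\in I,\ p\ne q}\ \sum_js_{pj}^2s_{qj}^2$$
is nonzero exactly when $s\notin G_e$. The map $s\mapsto\nu(ese)\tau_{J_e}(ese)$ has degree at most $\kappa+4$. It vanishes on $D(X)$ when Step 2 ends, and hence on $S$.

(2) Let $K:=\{s\in S:e'\notin SsS\}$. The span $J'$ of $P(K)$ is an ideal of $A$. If $P(e')$ were in $J'$, it would lie in the span of $P(e'Ke')$. This is impossible, because $e'Ke'\subseteq e'Se'\setminus G_{e'}$ and $e'$ has degree at most $\kappa$.

So $J'\ne A$, and $\mathcal E$ has a first element $e$ outside $K$. Then $J_e\subseteq J'$. Write $e'=xey$ with $x=xe$ and $y=ey$. The element $g:=ye'x$ is an idempotent of $eSe$, and $xgy=e'$. Hence $P(g)\notin J'$, and so $\tau_{J_e}(g)\ne0$. By part (1), $g\in G_e$, that is, $g=e$. ∎

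For $e\in\mathcal E$ define
$$C_e:=\operatorname{span}\{E_eR(x)E_e:x\in\Sigma^*,\ eD(x)e\in G_e\},\qquad N_e:=C_e\cap\operatorname{rad}B.$$

**Lemma 8.** *The list $\mathcal E$ and bases of all $N_e$ can be computed in time $(n+1)^{O(\kappa+1)}\|\mathcal A\|^{O(1)}$.*

*Proof.* By Lemma 7(1) and cyclicity of the trace, $eD(x)e\in G_e$ if and only if $\tau_{J_e}(eD(x)es)\ne0$ for some $s\in S$. Hence $C_e$ is spanned by the matrices $\tau_{J_e}(eD(x)es)\,E_eR(x)E_e$. For fixed $s$, these depend linearly on $P(D(x))\otimes R(x)$. So in the definition of $C_e$ it suffices to take $x\in X$.

The words $u$ are never written out. We store $M(u)$ and compute powers by repeated squaring. Each round starts afresh, so $\log(|u|+1)$ is polynomial in $n$ and $\kappa$.

A run from a given state is determined by the positions and targets of its at most $n-1$ transitions between components. Up to sign, its weight is the product of the weights of those transitions. Thus $M(u)$ has bit size polynomial in $\|\mathcal A\|$ and $\log(|u|+1)$, and so do $R(u)$ and $E(u)$.

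Each ideal $J$ is stored by a basis from $P(S)$, whose entries lie in $\{0,\pm1\}$. What remains is linear algebra in dimension $(n+1)^{O(\kappa+1)}$. ∎

Let $Y\subseteq\operatorname{rad}B$ be the ideal generated by all slopes. The next lemma compares it with the spaces just computed.

**Lemma 9.**

1. *$N_e\subseteq Y$ for every $e\in\mathcal E$.*
2. *If a $B$-module $R'$ is annihilated by all $N_e$, then no idempotent of degree at most $\kappa$ is bad for $R'$.*

*Proof.* (1) Work in $B/Y$. All slopes vanish there, so the image of $\Sigma^*$ is finite. Also, $E_e=R(u^j)$ for the loop $u$ from Step 3 and all large $j$. The generators of $C_e$ therefore form a finite semigroup.

Each of them has a power congruent to $E_e$ modulo the radical, so it is invertible in $E_e(B/Y)E_e$. Hence they form a finite group, and their span is semisimple by Maschke's theorem. The image of $N_e$ lies in a nilpotent ideal of this span, so it is zero.

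(2) Let $u'$ be a loop such that $e':=D(u')$ has degree at most $\kappa$. By Lemma 7(2) there are $e\in\mathcal E$ and words $x,y$ with $D(x)eD(y)=e'$ and $D(y)e'D(x)=e$. Put
$$H:=R(x)E_e,\qquad H':=E_eR(y),\qquad E':=E(u').$$
For $j\ge1$ we have $D(yu'^jx)=e$, and so $H'R(u')^jH-E_e\in N_e$. The slope $\sigma(u')$ is a polynomial in $R(u')$ that vanishes at $0$ and $1$. Hence $H'\sigma(u')H\in N_e$.

Since $HH'\equiv E'$, the element $Z:=E'HH'E'$ is invertible in $E'BE'$. Moreover,
$$Z\sigma(u')Z=E'H\,\big(H'\sigma(u')H\big)\,H'E'.$$
So $\sigma(u')$ lies in the ideal generated by $N_e$, and it annihilates $R'$. ∎

*Proof of Theorem 2.* Take $R=M$ and $\kappa=3$. The components give a chain of submodules with $2$-pinnable factors. If $M(\Sigma^*)$ is finite, all $N_e$ vanish by Lemma 9(1). If it is infinite, Proposition 6 gives a bad idempotent of degree at most $3$, so some $N_e$ is nonzero by Lemma 9(2). Lemma 8 bounds the running time. ∎

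### 3.4 The Degree of Growth

*Proof of Theorem 1.* Let $(r,\Sigma,R,\alpha',\eta')$ be the minimal automaton, and put $\kappa:=3+\lceil16\ln(2n^2)\rceil$. Let $Y'$ be the ideal generated by the $N_e$. By Lemma 9(1), $Y'\subseteq Y$.

Consider the regular module of $B/Y'$. It is subordinate, so Propositions 5 and 6 apply to its composition series. If it had a bad idempotent, it would have one of degree at most $\kappa$, contradicting Lemma 9(2). So all slopes lie in $Y'$, and $Y=Y'$.

By Lemma 8 we can therefore compute $Y$ within the stated time. We can then compute the largest $d$ with $Y^d\ne0$, where $Y^0:=B$. It remains to show that $d$ is the degree of growth.

For the upper bound, use the chain $\mathbb Q^r\supseteq\mathbb Q^rY\supseteq\dots\supseteq\mathbb Q^rY^{d+1}=0$. It puts $R$ in block triangular form with $d+1$ diagonal blocks. Each block is annihilated by $Y$, so it generates a finite monoid. In the expansion of a product of $\ell$ generators, each nonzero term has at most $d$ off-diagonal factors. Hence all entries are $O(\ell^d)$. If $d=0$, then $R(\Sigma^*)$ is finite, and so is the image of $|\mathcal A|$.

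For the lower bound, minimality and $Y^d\neq0$ give words $x_0,\dots,x_d$ and loops $u_1,\dots,u_d$ with
$$\alpha'R(x_0)\sigma(u_1)R(x_1)\cdots\sigma(u_d)R(x_d)\eta'^T\ne0.\tag{4}$$
By (1), for $j_1,\dots,j_d\ge r$ the value $|\mathcal A|(x_0u_1^{j_1}x_1\cdots u_d^{j_d}x_d)$ is a polynomial in the $j_i$. Taking its forward difference once in each variable and evaluating at the origin gives (4). So its total degree is at least $d$. Along a positive integer direction on which its leading form does not vanish, the values grow as $\Omega(\ell^d)$. ∎

## 4 Algorithmic Applications

### 4.1 $\mathbb Z$-Polyregular Functions

We identify a language with its characteristic series. The Cauchy product is $(fg)(w)=\sum_{w=uv}f(u)g(v)$. The usual automaton constructions for sums and Cauchy products have polynomial size and create no new cycles. Since zeroness is decidable in polynomial time, Theorem 1 gives:

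**Corollary 10.** *Let $f$ be given by an expression built from deterministic finite automata by sums, rational scalar multiples and Cauchy products. In quasi-polynomial time one can decide whether $f$ is bounded and compute its degree of growth.*

### 4.2 Affine Integer Vector Addition Systems with States

An affine $\mathbb Z$-VASS has transitions $(q,A,\vec b,q')$, which update a column vector of counters by $\vec v\mapsto A\vec v+\vec b$. Call it *copyless* if each column of each $A$ is zero or a signed unit vector. This allows resets, transfers, swaps and negations.

**Corollary 11.** *Given a copyless affine $\mathbb Z$-VASS, an initial configuration and a linear form in the counters, one can decide in quasi-polynomial time whether the form takes finitely many values on the reachable configurations.*

*Proof.* Use the transitions as letters. Take states $(q,i)$, where $i$ is a counter or $0$. The letter $(q,A,\vec b,q')$ leads

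- from $(q,0)$ to $(q',0)$ with weight $1$,
- from $(q,0)$ to $(q',i)$ with weight $b_i$, and
- from $(q,j)$ to $(q',i)$ with weight $A_{ij}$.

The components are deterministic. Let the initial vector encode the configuration and the final vector encode the form. The automaton then evaluates the form after each run, and it is zero on all other words. Apply Theorem 1. ∎

### 4.3 Powers of a Single Word

Unboundedness is always witnessed by words $xu^jy$. One might try to decide it by fixing $x$ and $y$ and searching for $u$. This problem is hard even when $x$ and $y$ are empty.

**Proposition 12.** *Given $\mathcal A$ with deterministic components, it is PSPACE-hard to decide whether $(|\mathcal A|(w^j))_{j\in\mathbb N}$ is unbounded for some word $w$.*

*Proof.* We reduce from nonemptiness of $L_1\cap\dots\cap L_k$, where the $L_i\subseteq\Gamma^*$ are given by deterministic automata. This problem is PSPACE-complete [9].

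Let $\Sigma:=\Gamma\cup\{\#\}$ and $K_i:=\Sigma^*\#(\Gamma^*\setminus L_i)\#\Sigma^*$. Let $C_i$ consist of the words of $K_i$ with no proper prefix in $K_i$. It is a prefix code with a deterministic automaton of linear size. Put
$$g:=(1-C_1)\cdots(1-C_k)\,\Sigma^*,\qquad f:=g\,\#\,\Sigma^*.$$
As in Section 4.1, $f$ has a polynomial-size automaton with deterministic components.

For a nonempty word $w$, let $F(w)$ be the set of $i$ such that some power of $w$ lies in $K_i$. For $i_1<\dots<i_t$, the product $C_{i_1}\cdots C_{i_t}\Sigma^*$ is unambiguous. A sufficiently long prefix $x$ of $www\cdots$ belongs to it if and only if $\{i_1,\dots,i_t\}\subseteq F(w)$. Hence $g(x)=\sum_{I\subseteq F(w)}(-1)^{|I|}$, which is $1$ if $F(w)=\emptyset$ and $0$ otherwise.

Now $f(w^j)$ is the sum of $g(x)$ over the prefixes $x\#$ of $w^j$. So it is unbounded exactly when $w$ contains $\#$ and $F(w)=\emptyset$. In that case $w^2$ has a factor $\#v\#$ with $v\in\bigcap_iL_i$. Conversely, any such $v$ gives the witness $w=\#v$. ∎

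## 5 Conclusion

For automata with deterministic components, the slopes are controlled by idempotents of logarithmic degree. In particular, finiteness for these automata is not NP-hard unless NP is contained in quasi-polynomial time. By transposition, the same holds if all components are co-deterministic.

Two questions remain. The first is whether Theorem 1 holds with polynomial running time. The second is the complexity of finiteness for arbitrary rational matrices. Our argument needs every transition within a component to contract the $\ell_1$-norm, and it already fails when a co-deterministic component feeds into a deterministic one. We do not know whether the degree of a bad idempotent of minimal rank stays small in that case.
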